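\documentclass[12pt,reqno]{amsart}

\usepackage{hyperref}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\begin{document}

\sloppy

\title{Computing branch-width in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an optimal branch-decomposition of an $n$-vertex graph can be found in time $2^{o(n)}$, by a reduction to $3$-SAT, which was recently shown to be solvable in subexponential time. Without that result we obtain time $3^nn^{O(1)}$, which also improves on the earlier algorithms.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a simple graph with $n$ vertices. For $X\subseteq E$, let $\lambda(X)$ be the number of vertices that are incident with an edge in $X$ and with an edge in $E\setminus X$. A {\em branch-decomposition} of $G$ is a tree whose leaves are the elements of $E$ and whose other nodes have degree three. Each edge of the tree splits $E$ into two sets $X$ and $E\setminus X$, and the {\em width} of the decomposition is the largest of the corresponding values $\lambda(X)$. The {\em branch-width} of $G$, introduced by Robertson and Seymour~\cite{RS}, is the least possible width. Computing it is NP-hard~\cite{ST}. Our main result is the following.

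\begin{theorem}\label{main}
The branch-width of an $n$-vertex graph, and a branch-decomposition of that width, can be computed in time $2^{o(n)}$.
\end{theorem}

Fomin, Mazoit and Todinca~\cite{FMT} compute branch-width in time $(2\sqrt3)^nn^{O(1)}$, and Kaneda, Kobayashi and Tamaki~\cite{KKT} improve this to $O(3.293^n)$. To our knowledge it was open whether one can reach even $2^nn^{O(1)}$, the bound that Oum~\cite{Oum} obtains for rank-width and carving-width.

Theorem~\ref{main} depends on the recent refutation of the Exponential Time Hypothesis by OpenAI~\cite{OpenAI} and, independently, by Anthropic; see also the account in~\cite{KKN}. We use only the following statement, which we do not reprove.

\begin{theorem}[\cite{OpenAI}]\label{sat}
Satisfiability of $3$-CNF formulas with $N$ variables can be decided in time $2^{o(N)}$.
\end{theorem}

Subexponential algorithms have since been found for Hamiltonicity and for set cover with small sets~\cite{KKN}, and for some vertex-ordering problems~\cite{VO}. To apply Theorem~\ref{sat} one needs formulas with $O(n)$ variables, and a direct description of a branch-decomposition is much longer than that. Our contribution is the following reduction.

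\begin{theorem}\label{reduction}
There is a deterministic algorithm that, given an $n$-vertex graph $G$ and an integer $t$ with $2\le t\le n^{1/4}$, finds a branch-decomposition of $G$ of minimum width in time $2^{O((n/t)\log t)}$, using an oracle for the satisfiability of $3$-CNF formulas with $O(t^3n)$ variables.
\end{theorem}

The difficulty lies in long paths of the decomposition along which the separator changes slowly. We show that each stretch of such a path can either be crossed in a bounded number of steps, or has a separator that is nearly the neighbourhood of a small set. Separators of the second kind are few enough to be tabulated, and the oracle finds the steps between them.

The same set-up gives an algorithm with running time $3^nn^{O(1)}$ that does not depend on Theorem~\ref{sat}; see Theorem~\ref{three}.

\section{Branched sets}\label{secbranched}

The graphs of branch-width at most one are the forests of stars~\cite{RS}, and these are easily dealt with. Until the proof of Theorem~\ref{main} we fix $G$ and an integer $k$ with $2\le k\le n$, and we look for a decomposition of width at most $k$.

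Consider a rooted binary tree whose set of leaves is $X\subseteq E$. Each node {\em displays} the set of leaves that descend from it. The tree is a {\em $k$-branching} of $X$ if $\lambda(Q)\le k$ for every displayed set $Q$, and $X$ is {\em $k$-branched} if it is empty or has a $k$-branching. Suppressing the root turns a $k$-branching of $E$ into a branch-decomposition of width at most $k$, and subdividing an edge does the reverse. Any set of edges spanning at most $k$ vertices is $k$-branched, since every binary tree on it will do.

The function $\lambda$ is symmetric and submodular. So, for all $A,B\subseteq E$,
\begin{align}
\lambda(A\cap B)+\lambda(A\cup B)&\le\lambda(A)+\lambda(B),\label{sub}\\
\lambda(A\setminus B)+\lambda(B\setminus A)&\le\lambda(A)+\lambda(B).\label{pos}
\end{align}
Given $A\subseteq B$, a minimum vertex-cut computation finds a set that minimizes $\lambda$ among the sets between $A$ and $B$.

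The next lemma is a constructive form of the uncrossing argument behind the duality between branch-width and tangles~\cite{RS}; compare the loose tangles of Oum and Seymour~\cite{OS}. The step of restricting a decomposition to a set of minimum connectivity also appears in~\cite[Lemma~5.5]{Geelen}.

\begin{lemma}\label{uncross}
Let $X_1$ and $X_2$ be $k$-branched, and let $X\subseteq X_1\cup X_2$ with $\lambda(X)\le k$. Then $X$ is contained in a $k$-branched set. Given $k$-branchings of $X_1$ and $X_2$, such a set and a $k$-branching of it can be found in polynomial time.
\end{lemma}

\begin{proof}
We can restrict a rooted binary tree to a set $R$ by pruning the leaves outside $R$ and suppressing the nodes with one child. This replaces each displayed set $Q$ by $Q\cap R$.

Choose $Z$ with $X_1\setminus X_2\subseteq Z\subseteq X_1$ and with $\lambda(Z)$ minimum. If $Q\subseteq X_1$, then $\lambda(Q\cup Z)\ge\lambda(Z)$, and so $\lambda(Q\cap Z)\le\lambda(Q)$ by~\eqref{sub}. If $Q\subseteq X_2$, then $\lambda(Z\setminus Q)\ge\lambda(Z)$, and so $\lambda(Q\setminus Z)\le\lambda(Q)$ by~\eqref{pos}. Thus $Z$ and $X_2\setminus Z$ are $k$-branched. Their union is $X_1\cup X_2$, so we may assume that $X_1$ and $X_2$ are disjoint.

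Now choose $Y$ with $X\subseteq Y\subseteq X_1\cup X_2$ and with $\lambda(Y)$ minimum. Then $\lambda(Y)\le k$ and, by~\eqref{sub}, we have $\lambda(Q\cap Y)\le\lambda(Q)$ for all $Q\subseteq X_1\cup X_2$. So $X_1\cap Y$ and $X_2\cap Y$ are $k$-branched. If one of them is empty, then the other is $Y$. Otherwise we join their trees at a new root to get a $k$-branching of $Y$.
\end{proof}

\section{Pieces and derivations}\label{secpieces}

In this section we pass from sets of edges to objects that have $O(n)$ bits. A {\em piece} is a function $f:V\to\{0,1,2\}$ such that
\begin{itemize}
\item no edge joins a vertex of value $0$ to a vertex of value $2$, and
\item at most $k$ vertices have value $1$.
\end{itemize}
The {\em separator} of $f$ is $S(f)=f^{-1}(1)$ and its {\em interior} is $I(f)=f^{-1}(2)$. We write $E(f)$ for the set of edges with both ends in $S(f)\cup I(f)$, and $|f|$ for the sum of the values of $f$. Sums, maxima and inequalities of functions are taken pointwise. A piece is {\em trivial} if its interior is empty, that is, if it is the indicator function $\one_S$ of a set $S$ of size at most $k$.

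Let $\cP$ be a set of pieces. A {\em derivation} of $f$ from $\cP$ is a sequence of pieces, ending with $f$, in which each term is trivial, or belongs to $\cP$, or is at most the sum of two earlier terms. The two earlier terms may be equal. When $\cP$ is not mentioned it is empty. This rule is a vertex-by-vertex version of the description of a node of a branch-decomposition by its three separators, which is used in~\cite{FMT,PT}.

We call a piece $f$ {\em small} if $E(f)$ is contained in a $k$-branched set, and we call a $k$-branching of such a set a {\em certificate} for $f$. Trivial pieces are small.

\begin{lemma}\label{sound}
Let $f$, $f_1$ and $f_2$ be pieces with $f\le f_1+f_2$. If $f_1$ and $f_2$ are small, then so is $f$, and a certificate for $f$ can be found in polynomial time from certificates for $f_1$ and $f_2$.
\end{lemma}

\begin{proof}
Let $X$ be the set of edges with an end in $I(f)$. Consider $uv\in X$ with $f(u)=2$, and note that $f(v)\ge1$. If $f_i(u)=2$ for some $i$, then $uv\in E(f_i)$. Otherwise $f_1(u)=f_2(u)=1$, and $uv\in E(f_i)$ for any $i$ with $f_i(v)\ge1$. Thus $X\subseteq E(f_1)\cup E(f_2)$.

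Only vertices of $S(f)$ contribute to $\lambda(X)$ or to $\lambda(E(f))$, so both are at most $k$. By Lemma~\ref{uncross}, the set $X$ is contained in a $k$-branched set. The edges of $E(f)\setminus X$ have both ends in $S(f)$, so they form a $k$-branched set. A second application of Lemma~\ref{uncross} completes the proof.
\end{proof}

Conversely, a $k$-branching $T$ of $E$ gives rise to pieces. Let $x$ be a node of $T$, displaying the set $X$. Define $f_x(v)=0$ if no edge at $v$ is in $X$. For the other vertices, define $f_x(v)=2$ if every edge at $v$ is in $X$, and $f_x(v)=1$ if not. Then $f_x$ is a piece, since $|S(f_x)|=\lambda(X)$. At the root, $S(f_x)=\emptyset$ and $E(f_x)=E$.

\begin{lemma}\label{tree}
Let $T$ be a $k$-branching of $E$.
\begin{itemize}
\item[(i)] If $x$ is a leaf, then $f_x$ has a derivation of length two.
\item[(ii)] If $x$ has children $y$ and $z$, then $f_y\le f_x\le f_y+f_z$.
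\item[(iii)] If neither of the nodes $y$ and $z$ descends from the other, then $I(f_y)$ and $I(f_z)$ are disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
If $x$ is the edge $uv$, then $f_x\le\one_{\{u,v\}}+\one_{\{u,v\}}$, which gives (i). The first inequality in (ii) is clear. A vertex $v$ with $f_x(v)\ge1$ meets an edge displayed by $y$ or by $z$. If $f_x(v)=2$, then either one child displays all of the edges at $v$, or each child displays some of them. This gives the second inequality. Finally, the nodes in (iii) display disjoint sets.
\end{proof}

\section{Short derivations}\label{secshort}

By Lemma~\ref{tree}, each piece $f_x$ has a derivation, but that derivation may be long. Here we shorten it. Our first lemma removes all but $O(n/k)$ of the branching.

\begin{lemma}\label{light}
Every piece $f$ with $|I(f)|\le k/2$ has a derivation of length three.
\end{lemma}

\begin{proof}
Partition $S(f)$ into sets $S_1$ and $S_2$ of size at most $\lceil k/2\rceil$, and let $Z_i=S_i\cup I(f)$. Then $|Z_i|\le k$ and $f\le\one_{Z_1}+\one_{Z_2}$.
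\end{proof}

It remains to shorten long paths. For $I\subseteq V$, let $N(I)$ be the set of vertices outside $I$ that have a neighbour in $I$. For an integer $w$ with $1\le w\le n$, let $\cS_w$ be the family of all sets $S\subseteq V$ of size at most $k$ for which there is a set $I\subseteq V$ with
$$ |I|\le w\quad\text{and}\quad |S\mathbin{\triangle}N(I)|\le 2w. $$
This family contains the empty set, and
\begin{equation}\label{count}
|\cS_w|\le\Big(\sum_{i\le2w}\binom ni\Big)^2.
\end{equation}
Specifying a large set through the neighbourhood of a small one is a familiar device from the container method~\cite{KW}. The following lemma is the main step in the proof of Theorem~\ref{reduction}.

\begin{lemma}\label{jump}
Let $f$ and $g$ be pieces with $f\le g$ and $|g|-|f|\le w$. Then either $S(g)\in\cS_w$, or $g$ has a derivation of length four from $\{f\}$.
\end{lemma}

\begin{proof}
Let $W$ be the set of vertices $v$ with $g(v)>f(v)$, and let $I$ be the set of those with $f(v)=0$ and $g(v)=2$. Thus $I\subseteq W$ and $|W|\le w$. Let $Z=W\cup N(I)$.

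Suppose that $|Z|\le k$. Then $\one_Z$ is a trivial piece and, as $N(I)\subseteq Z$, the function $h=\one_Z+\one_I$ is a piece. We have $h\le\one_Z+\one_Z$ and
$$ g=f+\one_W+\one_I\le f+h. $$
So $(f,\one_Z,h,g)$ is a derivation.

Now suppose that $|Z|>k$, so that $|N(I)\setminus W|>k-w$. Each vertex $v\in N(I)$ has a neighbour on which $f$ is $0$ and $g$ is $2$, and hence $f(v)\le1\le g(v)$. If $v\notin W$, then it follows that $g(v)=1$. Thus $N(I)\setminus W\subseteq S(g)$. This gives $|N(I)\setminus S(g)|\le w$ and, since $|S(g)|\le k$, it also gives $|S(g)\setminus N(I)|<w$. Therefore $S(g)\in\cS_w$.
\end{proof}

\begin{lemma}\label{short}
Let $x$ be a node in a $k$-branching $T$ of $E$. Then there is a set $Y$ of at most $2n/k$ proper descendants of $x$ such that $S(f_y)\in\cS_w$ for each $y\in Y$, and such that $f_x$ has a derivation of length $O(n^2/(kw))$ from $\{f_y: y\in Y\}$.
\end{lemma}

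\begin{proof}
Call a node $y$ {\em big} if $|I(f_y)|>k/2$. By Lemma~\ref{light} we may assume that $x$ is big. Grow a subtree $T'$ downwards from $x$ as follows. On reaching a node $y\ne x$ with $S(f_y)\in\cS_w$, we put $y$ into $Y$ and go no further below it. On reaching any other node, we add its big children to $T'$.

Every node of $T'$ is big. So, by Lemma~\ref{tree}(iii), the number $\ell$ of leaves of $T'$ is at most $2n/k$. In particular $|Y|\le2n/k$. Call a node of $T'$ {\em special} if it is $x$, or is a leaf of $T'$, or has two children in $T'$. There are at most $2\ell$ special nodes. The other nodes of $T'$ form at most $2\ell$ paths, and none of them has its separator in $\cS_w$.

Going up one of these paths, the pieces $f_y$ increase, and $0\le|f_y|\le2n$. Cut the path into {\em segments} according to the value of $\lfloor|f_y|/w\rfloor$. This gives at most $2n/w+1$ segments on each path. If a segment has lowest node $a$ and highest node $b$, then Lemma~\ref{jump} gives a derivation of $f_b$ from $\{f_a\}$ of length four.

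We now work upwards through $T'$, deriving $f_y$ whenever $y$ is special or is an end of a segment. The highest node of a segment is obtained from the lowest, as above. So let $y$ be special or the lowest node of a segment. If $y\in Y$, then $f_y$ is given, and if $y$ is a leaf of $T$, then we use Lemma~\ref{tree}(i). Otherwise $f_y$ is at most the sum of the pieces of its two children in $T$. A child that is big lies in $T'$, where it is special or is the highest node of a segment, so its piece has already been derived. For a child that is not big we use Lemma~\ref{light}.

Each special node and each segment contributes a bounded number of terms. The total length is therefore $O(\ell n/w)=O(n^2/(kw))$.
\end{proof}

\section{The algorithm}\label{secalg}

We first show that the oracle can search for short derivations.

\begin{lemma}\label{encode}
Let $\cP$ be a set of at most $s$ pieces and let $g$ be a piece. In time $s^{O(s)}n^{O(1)}$, using an oracle for $3$-CNF formulas with $O(sn)$ variables, we can find a derivation from $\cP$, of length at most $s$, of some piece $f$ with $S(f)=S(g)$ and $f\not\le g$, or determine that there is none.
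\end{lemma}

\begin{proof}
By padding with trivial pieces we may look for a derivation $(f_1,\ldots,f_s)$ of length exactly $s$. We try all of the $s^{O(s)}$ ways of specifying, for each $i$, that $f_i$ is trivial, or that it is a particular member of $\cP$, or that it is at most the sum of two particular earlier terms.

For each $i$ and each $v\in V$ take Boolean variables $a_{i,v}$ and $b_{i,v}$, standing for $f_i(v)\ge1$ and $f_i(v)=2$. Add the clause $b_{i,u}\Rightarrow a_{i,v}$ whenever $u=v$ or $uv\in E$. These clauses need no further variables, however many edges there are.

Each remaining requirement is one of the following: a condition on a bounded number of variables belonging to one vertex; an inequality $|S(f_i)|\le k$; or the condition that $f_s(v)>g(v)$ for some $v$. A balanced tree of binary adders counts $n$ bits with $O(n)$ gates. So the conjunction of these requirements is computed by a circuit with $O(sn)$ gates of fan-in two, and one extra variable for each gate turns it into a $3$-CNF formula. If the whole formula is satisfiable, then we find a satisfying assignment by fixing the variables one at a time.
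\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
We try the values of $k$ in increasing order. For each one we choose a family $\cS$ of sets of size at most $k$, and integers $r\le s=O(t^3)$, with $\emptyset\in\cS$ and with the following two properties.
\begin{itemize}
\item[(a)] $|\cS|^{r+2}\le2^{O((n/t)\log t)}$, and $\cS$ can be listed within this time.
\item[(b)] For each node $x$ in any $k$-branching of $E$, the piece $f_x$ has a derivation of length at most $s-r$ from at most $r$ pieces $f_y$, where each $y$ is a proper descendant of $x$ with $S(f_y)\in\cS$.
\end{itemize}
If $k\le n/t$, then let $\cS$ consist of all sets of size at most $k$, and let $r=2$ and $s=5$. Here $|\cS|\le(et)^{n/t}$, and (b) holds by Lemma~\ref{tree}. If $k>n/t$, then let $w=\lfloor n/t^2\rfloor$, let $\cS=\cS_w$, and let $r=2t$. By~\eqref{count} we have $|\cS|\le2^{O((n/t^2)\log t)}$, which gives (a). Lemma~\ref{short} gives (b) for a suitable $s=O(t^3)$.

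The algorithm keeps a table with one entry $g_S$ for each $S\in\cS$. The entry is a small piece with separator $S$, and it is stored with a certificate. Initially $g_S=\one_S$. We repeat the following step for as long as it succeeds.

\begin{quote}
Try each $S\in\cS$ and each set $\cP$ of at most $r$ entries. Use Lemma~\ref{encode} to look for a derivation from $\cP$, of length at most $s$, of a piece $f$ with $S(f)=S$ and $f\not\le g_S$. As soon as one is found, replace $g_S$ by $\max(f,g_S)$.
\end{quote}

Since $f$ and $g_S$ both have separator $S$, their maximum is a piece with separator $S$, and it is at most $f+g_S$. By Lemma~\ref{sound}, applied along the derivation and then once more, the new entry is small and we can compute a certificate for it in polynomial time. Each successful step enlarges the interior of an entry, so there are at most $n|\cS|$ such steps. The total time is at most $|\cS|^{r+2}s^{O(s)}n^{O(1)}$. As $t^3\le n/t$, this is $2^{O((n/t)\log t)}$ by (a).

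Consider the final table. If $E(g_\emptyset)=E$, then the certificate for $g_\emptyset$ is a $k$-branching of $E$, and we return the corresponding branch-decomposition. It remains to show that this happens whenever $E$ has a $k$-branching $T$.

We claim that $f_x\le g_{S(f_x)}$ for every node $x$ of $T$ with $S(f_x)\in\cS$. By induction we may assume this for the proper descendants of $x$. Take the derivation of $f_x$ given by (b). Each piece $f_y$ from which it starts satisfies $f_y\le g_{S(f_y)}+g_{S(f_y)}$. So, by putting these entries at the front, we get a derivation of $f_x$ of length at most $s$ from at most $r$ entries. Since the algorithm has stopped, $f_x\le g_{S(f_x)}$, as claimed. Taking $x$ to be the root gives $E(g_\emptyset)=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Answer the oracle queries using Theorem~\ref{sat}. For each fixed $t$, the algorithm of Theorem~\ref{reduction} then takes time $2^{O((n/t)\log t)+o(n)}$, where the constant in the $O$ is absolute. Run these algorithms in parallel, for all $t$ with $2\le t\le n^{1/4}$, and stop when the first one finishes. Since $(\log t)/t\to0$, this takes time $2^{o(n)}$.
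\end{proof}

The reduction uses no randomness. A bounded-error algorithm for satisfiability may also be used for the oracle, by repeating each query polynomially many times, and the result is then a bounded-error algorithm.

\section{An algorithm without the oracle}\label{secthree}

If we tabulate every separator, then we need only one step of a derivation at a time, and all such steps can be found by a single convolution. We use the standard method of grading by size, as in fast subset convolution~\cite{BHKK}, with the encoding by polynomials of Cygan and Pilipczuk~\cite{CP}.

\begin{theorem}\label{three}
There is a deterministic algorithm that finds a branch-decomposition of minimum width of an $n$-vertex graph in time $3^nn^{O(1)}$.
\end{theorem}

\begin{proof}
Fix $k\ge2$. Keep a table as before, with an entry $g_S$ for every set $S$ of size at most $k$, starting from $g_S=\one_S$. In one {\em round} we consider each such $S$ and each component of $G-S$, with vertex set $D$, say. If the piece $f=\one_S+2\cdot\one_D$ is at most the sum of two entries from the previous round, then we replace $g_S$ by $\max(f,g_S)$. By Lemma~\ref{sound}, all entries remain small.

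Suppose that $T$ is a $k$-branching of $E$. The interior of $f_x$ is a union of components of $G-S(f_x)$. It follows from Lemma~\ref{tree} and induction that, after $j$ rounds, $f_x\le g_{S(f_x)}$ for every node $x$ of height less than $j$. Hence $E$ is $k$-branched if and only if $E(g_\emptyset)=E$ after $|E|$ rounds.

To carry out a round, let $\cD$ be the set of functions $a:V\to\{0,1,2\}$ that lie below some entry. This set can be listed in time $3^nn^{O(1)}$. A function $f$ is at most the sum of two entries if and only if $f=a+b$ for some $a,b\in\cD$. Order $V$ and let $[a]$ be the integer whose ternary digits are the values of $a$. Each carry in a ternary addition lowers the sum of the digits by two. So $f=a+b$ if and only if $[f]=[a]+[b]$ and $|f|=|a|+|b|$. For $0\le j\le2n$ define
$$ P_j(z)=\sum_{a\in\cD,\ |a|=j}z^{[a]}. $$
Then $f$ passes the test exactly when $z^{[f]}$ has a nonzero coefficient in $\sum_{j=0}^{|f|}P_jP_{|f|-j}$. These polynomials have degree less than $3^n$, so fast multiplication gives all of the products in time $3^nn^{O(1)}$.

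Finally, we recover a decomposition. Store the tables from all rounds. Whenever $f$ passes the test, we also need a pair $a,b\in\cD$ with $a+b=f$. For a single $f$, we can find such a pair, and two entries lying above it, by scanning $\cD$. It therefore suffices to show that only polynomially many scans are needed.

To see this, let $Q\subseteq E$ be any set with $\lambda(Q)\le k$ that is built in the proofs of Lemmas~\ref{uncross} and~\ref{sound}. We do not store its tree, but instead work from the top down, following those proofs. Unwinding the rounds expresses $E$ by a recursion of polynomial depth. Each set $X$ in the recursion has $\lambda(X)\le k$, and either spans at most $k$ vertices, or is contained in the union of two sets $X_1$ and $X_2$ of smaller depth, which can be found with one scan. We claim that, given such an $X$ of depth $d$ and a $k$-branched set $B$ with its tree, we can compute a $k$-branched superset of $X$ if scans are replaced by stored pairs. This is just Lemma~\ref{uncross} applied once for each set in the recursion. So it is enough to compute and store one pair for every $f$ that passes, all at once, as follows.

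Finding a witness for every nonzero coefficient of a Boolean convolution of length $L$ takes deterministic time $L\log^{O(1)}L$; this is the result of Aumann, Lewenstein, Lewenstein and Tsur~\cite{ALLT}, which builds on Alon and Naor~\cite{AN}. Precisely, given $A,B\subseteq\{0,\ldots,L-1\}$, it finds for each $c\in A+B$ an element $a\in A$ with $c-a\in B$. We apply it with $L=3^n$ to the sets of exponents of $P_i$ and $P_j$, for all $i$ and $j$. While listing $\cD$, we record for each member an entry lying above it. Each of the at most $n2^n$ pieces that pass in a round then comes with two entries whose sum bounds it, and Lemma~\ref{sound} updates the certificates in polynomial time per piece. The final certificate for $g_\emptyset$ is the required $k$-branching.
\end{proof}

We have not obtained these bounds for hypergraphs or for rank-width. Lemma~\ref{sound} uses the fact that an edge has only two ends, and Lemma~\ref{encode} uses the fact that a small separator can be verified with $O(n)$ variables. We know of no such verification for cut-rank, and it remains open whether rank-width can be computed in time $O(c^n)$ for some $c<2$.

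\end{document}
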